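\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cb}{\operatorname{Cb}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\N}{\mathbb{N}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title{Fields and Groups from Ampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model theory, ampleness, finite Morley rank, group configuration}
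\subjclass{03C45}

\begin{abstract}
In a theory of finite Morley rank, ampleness forces algebraic structure
if its witnesses have small rank. Such a theory interprets a strongly
minimal field if and only if, for some $n\geq2$, it has an $n$-ample
sequence whose two ends have the least possible rank $n+1$. For long
sequences one minimal end suffices, provided the other ranks grow
linearly. If there are arbitrarily long ample flags whose codimensions
stay within a constant factor of those of projective space, then an
infinite group is interpretable, and a field if the factor is less
than~$2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Zilber expected every strongly minimal set which is not locally modular
to interpret an algebraically closed field. Hrushovski's
counterexamples \cite{Hr93} are CM-trivial: their forking cannot
reproduce the incidence of a point, a line and a plane in space. Since
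Desargues' theorem is automatic from dimension three onwards, one may
hope that fields reappear once such incidences are present. The ample
hierarchy of Pillay and Evans \cite{Pi00,Ev03} makes this precise. An
$n$-ample sequence $a_0,\ldots,a_n$ imitates a generic flag in a space
of dimension $n+1$, and an infinite stable field has such sequences for
every $n$.

Later work has mostly shown what ampleness does not imply. Building on
\cite{BP00}, Baudisch, Martin-Pizarro and Ziegler \cite{BMPZ14} and
Tent \cite{Te14} found $\omega$-stable theories of infinite rank,
without infinite groups, on each finite level of the hierarchy.
M\"uller and Tent \cite{MT19} constructed $2$-ample theories of finite
Morley rank without infinite fields. The positive results known to us
assume much more than ampleness, for instance a topology with a
dimension theorem \cite{HZ96} or a definable spherical building
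\cite{KTV99}.

We prove here that ampleness does produce fields and groups in an
arbitrary theory of finite Morley rank, under purely numerical
conditions on the witnesses. Both ends of an $n$-ample sequence have
Lascar rank at least $n+1$. Theorem \ref{T:field} states that the
following are equivalent:
\begin{itemize}
\item a strongly minimal field is interpretable;
\item for some $n\geq2$, there is an $n$-ample sequence with
$\U(a_0)=\U(a_n)=n+1$;
\item for some function $g$, there are $n$-ample sequences, with $n$
arbitrarily large, such that $\U(a_0)=n+1$ and
$\U(a_i/a_j)\leq g(i)\cdot j$ for all $i<j$.
\end{itemize}
We then drop minimality altogether. In projective space, it takes
$i+1$ conditions for an $i$-dimensional subspace to lie in a
hyperplane. Suppose there are a constant $C$ and arbitrarily long
sequences, ample in both directions, with
\[\U(a_i/a_{j+1})-\U(a_i/a_j)\leq C(i+1)\qquad\text{for all } i\leq j.\]
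Theorem \ref{T:group} yields an infinite interpretable group, and a
field if $C<2$. Conversely, a field of rank $C$ provides such
sequences. We have not been able to decide whether every value of $C$
forces a field.

The fields come from a statement about hypersurfaces which does not
mention ampleness (Theorem \ref{T:hyper}). It is close in spirit to
Hrushovski's theorem that pseudolinear types are linear
(\emph{cf.}\ \cite[Chapter 5]{Pi96}), and it too ends with his group
configuration theorem. The extraction of a group configuration from an
incidence pattern follows Evans and Hrushovski \cite{EH91}, and one
step is a variant of the lemma of Ingleton and Main \cite{IM75}. The
main difficulty with long sequences is the absence of a dimension
theorem. We replace it by the fact that dependence strictly decreases
along an ample sequence.

\section{Ample sequences and their ranks}

Throughout, $T$ is a complete theory of finite Morley rank, and we work
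in a large saturated model of $T^{\mathrm{eq}}$. Lascar rank $\U$ is
then finite and additive. Our reference for stability theory is
\cite{Pi96}.

Tuples will enumerate algebraically closed sets of finite rank over the
base, so types over them are stationary. Accordingly $ab$ stands for
$\acl(ab)$, and $\cb(a/b)$ for the algebraic closure of the canonical
base. When we work over a set, it is understood to be contained in
every tuple. A \emph{copy of $a$ over $b$} is a realisation of
$\tp(a/b)$ which is independent over $b$ from everything chosen before.
We write $a_{<i}$ and $a_{\leq i}$ for initial segments of a sequence,
and
\[\I(a;b/c)=\U(a/c)-\U(a/bc).\]
This is symmetric in $a$ and $b$, and vanishes exactly when
$a\ind_cb$. The next rules are used constantly, over any base. The
third is \cite[Fact 2.1]{BMPZ14}.

\begin{fact}\label{F:calc}
\mbox{}
\begin{enumerate}
\item $\I(aa';b)=\I(a;b)+\I(a';b/a)
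=\I(a;b)+\I(a';b)+\I(a;a'/b)-\I(a;a')$.
\item If $a\ind_bc$, then $\I(a;c)\leq\I(a;b)$. In case of equality,
$\cb(a/b)=\cb(a/c)\subset b\cap c$.
\item If $d\ind_{b\cap c}bc$, then $bd\cap cd=(b\cap c)d$.
\item $\cb(a/b)$ is algebraic over any infinite Morley sequence of
$\tp(a/b)$.
\end{enumerate}
\end{fact}

We need Hrushovski's group configuration theorem
\cite[Section 5.4]{Pi96}, together with his description of the groups
acting on a strongly minimal set \cite[Theorem 3.27]{Po01}. Recall
that Lascar and Morley rank agree on groups of finite Morley rank.

\begin{fact}\label{F:config}
Given $a_1,a_2,a_3,x_1,x_2,x_3$, call the triples $\{a_1,a_2,a_3\}$
and $\{a_i,x_j,x_k\}$, for distinct $i,j,k$, collinear. Assume that
all other triples are independent and that, for distinct $i,j,k$,
\[a_i\subset a_ja_k,\qquad x_j\subset a_ix_k,\qquad
a_i=\cb(x_jx_k/a_i).\]
Then $T$ interprets a connected group of rank $\U(a_1)$ acting
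faithfully and transitively on a set of rank $\U(x_1)$. If these ranks
are $2$ and $1$, then $T$ interprets a strongly minimal field.
\end{fact}

\begin{definition}\label{D:ample}
A sequence $a_0,\ldots,a_n$ is \emph{$n$-ample}, or just \emph{ample},
if, possibly over parameters,
\begin{enumerate}
\item $a_{<i}a_i\cap a_{<i}a_{i+1}=a_{<i}$ for $0\leq i<n$,
\item $a_{i+1}\ind_{a_i}a_{<i}$ for $1\leq i<n$,
\item $a_0$ and $a_n$ are dependent.
\end{enumerate}
We name the parameters and set $a_{-1}=a_{n+1}=\acl(\emptyset)$. The
sequence is a \emph{flag} if its reverse is ample too. A flag has
\emph{width} at most $C$ if
\[\I(a_i;a_j/a_{j+1})\leq C(i+1)\qquad\text{for }0\leq i\leq j\leq n.\]
\end{definition}

By (2), the left side equals $\U(a_i/a_{j+1})-\U(a_i/a_j)$. Every
$n$-ample theory has a flag of the same length, by a closure procedure
as in \cite[Proposition 2.2]{CMP}.

\begin{lemma}\label{L:flag}
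If $a_0,\ldots,a_n$ is ample, there is a flag $b_0,\ldots,b_n$ with
$a_i\subset b_i\subset a_{\leq i}$.
\end{lemma}

\begin{proof}
Put $b_0=a_0$, $b_1=a_1$ and
$b_{i+1}=b_ia_{i+1}\cap b_{i-1}a_{i+1}$. Then $b_{\leq i}=a_{\leq i}$,
$b_{<i}b_{i+1}=a_{<i}a_{i+1}$ and $b_{i+1}\subset b_ia_{i+1}$, so the
new sequence is ample. By construction
$b_ib_{i+1}\cap b_{i-1}b_{i+1}=b_{i+1}$, and Fact \ref{F:calc}(3)
allows us to add $b_{i+2},\ldots,b_n$ to all three sets. Finally,
$b_{n-1}\cap b_n$ is trivial by the next lemma.
\end{proof}

Call $b_0,\ldots,b_k$ a \emph{chain over $B$} if, working over $B$, it
satisfies Definition \ref{D:ample}(2) and any two consecutive terms
have trivial intersection. Segments and reverses of chains are chains.
By Fact \ref{F:calc}(3), a chain remains one over an independent
extension of the base.

\begin{lemma}
If $a_0,\ldots,a_n$ is ample and $k\geq-1$, then $a_{k+1},\ldots,a_n$
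is a chain over $a_k$. In a flag, $a_0,\ldots,a_{k-1}$ is a chain over
$a_k$, and over $a_k\cdots a_n$.
\end{lemma}

\begin{proof}
For $j>k$, the set $X_j=a_ka_j\cap a_ka_{j+1}$ lies in $a_{<j}$. Since
$a_j\ind_{a_ka_{j-1}}a_{<j}$, it lies in
$a_ka_{j-1}\cap a_ka_j=X_{j-1}$. Hence $X_j\subset X_k=a_k$. For a
flag, apply this to the reverse sequence.
\end{proof}

\begin{lemma}[Descent Lemma]\label{L:descent}
Let $b_0,\ldots,b_k$ be a chain and $e\ind_{b_0}b_1\cdots b_k$. The
numbers $\I(e;b_j)$ strictly decrease until they reach $0$. In
particular, if $\I(e;b_0)\leq k$, then $e\ind b_k$.
\end{lemma}

\begin{proof}
We have $e\ind_{b_j}b_{j+1}$. If $\I(e;b_j)=\I(e;b_{j+1})$, then
$\cb(e/b_j)\subset b_j\cap b_{j+1}$ is trivial.
\end{proof}

\begin{remark}\label{R:minimal}
In an ample sequence, descent gives $\I(a_0;a_j/a_{j+1})\geq1$ for
$j\leq n$. So $\U(a_0/a_j)\geq j$ and $\U(a_0)\geq n+1$. Likewise
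$\U(a_n)\geq n+1$. In a flag, descent over $a_{j+1}$ along
$a_i,\ldots,a_0$ yields $\I(a_i;a_j/a_{j+1})\geq i+1$. Thus the width
is at least $1$.
\end{remark}

\begin{remark}\label{R:fields}
Let $K$ be an interpretable field of rank $k\geq1$, and
$a_0,\ldots,a_n$ a generic complete flag of subspaces of
$\mathbb P^{n+1}(K)$. Then $\U(a_i/a_j)=k(i+1)(j-i)$ for $i\leq j$,
and counting dimensions gives conditions (2) and (3). Over $a_{<i}$,
the pair $a_i,a_{i+1}$ is a generic point on a generic line in a space
of dimension at least $2$. Two generic points of that line are
independent, which gives (1). By duality, this is a flag in our sense,
of width $k$.
\end{remark}

\section{Points and hypersurfaces}

We begin with a generic form of Desargues' theorem. The reader should
think of $p$, $\ell$ and $\pi$ as a point, a line and a plane.

\begin{prop}\label{P:desargues}
Suppose that $p\ind_\ell\pi$ and
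\[\U(\ell)=4,\qquad \I(p;\ell)=\I(\pi;\ell)=2,\qquad \I(p;\pi)=1.\]
Let $p'$ and $\pi'$ be copies of $p$ and $\pi$ over $\ell$. If
$p\ind p'$ and $\pi\ind\pi'$, then $T$ interprets a strongly minimal
field.
\end{prop}

\begin{proof}
The hypotheses are symmetric in $p$ and $\pi$. As $\I(pp';\ell)=4$, we
have $\ell\subset pp'$. Hence $\I(pp';\pi)=2$, which gives
$p\ind_\pi p'$. Dually, $\ell\subset\pi\pi'$ and $\pi\ind_p\pi'$.

Put $p_0=\cb(\pi/p)$. Since $\pi,\pi'$ is a Morley sequence over $p$,
we have $\ell\pi\ind_{p_0}p$, so $p_0$ may replace $p$. Next
$\cb(p/\pi)$ may replace $\pi$, and this does not change $\cb(\pi/p)$.
We thus assume $p=\cb(\pi/p)$ and $\pi=\cb(p/\pi)$.

Observe that $\I(\ell;\pi/p)=\I(\ell;p/\pi)=1$, and that
$p\pi\cap p\ell\subset p\pi\cap p\pi'=p$. By Fact \ref{F:calc}(2) and
duality, we obtain:
\begin{itemize}
\item[$(\dagger)$] Two conjugates of $\ell$ over the pair $(p,\pi)$
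which are independent over $p\pi$ are independent over $p$, and also
over $\pi$.
\end{itemize}

\emph{Step 1: $\U(p)=\U(\pi)=3$.} Take a Morley sequence
$\pi_1,\pi_2,\pi_3$ of $\pi$ over $p$. For $i=2,3$, choose
$\ell_i\subset\pi_1\pi_i$ with
$(p,\pi_1,\pi_i,\ell_i)\equiv(p,\pi,\pi',\ell)$. By $(\dagger)$, we
have $\ell_2\ind_p\ell_3$. Let $q$ be a copy of $p$ over
$\pi_1\pi_2\pi_3$.

From $\pi_1\pi_2\ind_{\ell_2}p\pi_3$ we get
$q\ind_{\ell_2\pi_3}\pi_1\pi_2p$, and hence
$\pi_1\pi_2\ind_{\ell_2}pq$. Therefore
$\I(q;\ell_2/p)=\I(q;\pi_1\pi_2/p)\geq2\I(q;\pi_1/p)$. The same holds
for $\ell_3$, so
\[3\geq\I(q;\pi_1\pi_2\pi_3/p)\geq\I(q;\ell_2/p)+\I(q;\ell_3/p)
\geq4\I(q;\pi_1/p).\]
Thus $\pi_1\ind_pq$, and $p=\cb(\pi_1/p)\subset q$ by Fact
\ref{F:calc}(2). It follows that $p\subset\pi_1\pi_2\pi_3$ and
$\U(p)\leq3$. If $\U(p)$ were $2$, then $p\subset\ell$ and $p'=p$,
which is absurd. The argument for $\pi$ is dual.

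\emph{Step 2: a quadrilateral.} Call the realisations of
$\tp(\ell/\pi)$ lines. Let $\ell'$ be a copy of $\ell$ over $p\pi$. By
$(\dagger)$ and Step 1, we have $p\subset\pi\ell\ell'$ and
$\pi\subset p\ell\ell'$. Any two lines $k,k'$ independent over $\pi$
have the type of $\ell,\ell'$ over $\pi$. Choose $k\wedge k'$
corresponding to $p$.

Take four lines $k_1,k_2,k_3,m$, independent over $\pi$, and set
\[x_1=k_2\wedge k_3,\quad x_2=k_1\wedge k_3,\quad x_3=k_1\wedge k_2,
\quad a_i=k_i\wedge m.\]
The three points on any one of the four lines are independent over it,
so the line is algebraic over any two of them. Let $\pi_i$ now be a
copy of $\pi$ over $k_i$, and $B=\pi_1\pi_2\pi_3$. Each $\pi_i$ is
independent from $\pi$, and $k_1\pi_1$, $k_2\pi_2$, $k_3\pi_3$, $m$
are independent over $\pi$. Hence $\pi,\pi_1,\pi_2,\pi_3$ are
independent, and $m\ind B$. If $z$ is the point chosen on $k_i$ and on
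another of the lines, $k$ say, then $k\ind\pi_i$ and
$\I(z;k\pi_i)\geq2+1$. So $z\subset k\pi_i$.

We check Fact \ref{F:config} over $B$. The algebraicity conditions
have just been shown. Since $k_i\subset\pi\pi_i$ and
$\pi\subset x_1x_2x_3$, the six points generate $\pi mB$, which has
rank $5$ over $B$. Each $x_i$ depends on two of the independent planes
$\pi_j$, and $a_i$ depends on $\pi_i$. Thus $\U(x_i/B)\leq1$ and
$\U(a_i/B)\leq2$. Now $x_1x_2x_3$ has rank $3$ over $B$, and each
triple $a_i,a_j,x_k$ with $i\neq j$ generates everything. A triple
$a_i,x_i,x_j$ generates all the $x$'s, hence $\pi$ and the $k$'s, and
adding $a_j$ raises its rank by at most $1$, to $5$. So it has rank
$4$. Therefore $\U(x_i/B)=1$, $\U(a_i/B)=2$, and non-collinear triples
are independent.

Finally, $k_3\subset x_1x_2$ and $k_3a_3\ind_{\pi_3}B$, while
$(a_3,k_3,\pi_3)\equiv(p,\ell,\pi)$. So $a_3$ is algebraic over $B$
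and two copies of $k_3$ over $a_3B$. This shows that
$a_3=\cb(x_1x_2/a_3)$ over $B$. The same holds for $a_1$ and $a_2$.
\end{proof}

If $\I(x;y)=1$, we regard $y$ as a hypersurface with generic point
$x$, or the other way round. The first lemma is standard;
\emph{cf.}\ \cite[Lemma 5.2]{CH} for plane curves.

\begin{lemma}\label{L:count}
Let $\I(x;y)=1$ and $r=\U(\cb(x/y))$. A Morley sequence
$x_1,\ldots,x_r$ of $x$ over $y$ is independent, and
$\cb(x/y)\subset x_{\leq r}$.
\end{lemma}

\begin{proof}
Prolong the sequence. The number
$\I(x_{k+1};y/x_{\leq k})=1-\I(x_{k+1};x_{\leq k})$ is $0$ or $1$, and
it is $0$ exactly when $\cb(x/y)\subset x_{\leq k}$. For the first
such $k$, we have $k=\I(x_{\leq k};y)=r$.
\end{proof}

\begin{lemma}\label{L:array}
Let $\I(x;y)=1$ and $1\leq s\leq\U(\cb(x/y))$. Take a Morley sequence
$x_1,\ldots,x_s$ of $x$ over $y$, and set $b=\cb(y/x_{\leq s})$ and
$t=\U(b/x_{<s})$. Let $y_1,\ldots,y_t$ be a Morley sequence of $y$
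over $x_{\leq s}$. Then:
\begin{enumerate}
\item $y_1,\ldots,y_t$ is a Morley sequence over $x_{\leq i}$, for
each $0\leq i\leq s$.
\item $b\subset y_{\leq t}$ and $\U(b)=st$. The $x_i$ are independent
over $b$, and $\I(x_i;b)=t$.
\item If $s<\U(\cb(x/y))$, then $t\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t_i=\U(\cb(y/x_{\leq i})/x_{<i})$. For
$b'=\cb(y/x_2\cdots x_i)$, we have $x_2\cdots x_i\ind_{b'}yx_1$, so
$\cb(y/x_{\leq i})\subset b'x_1$. Hence $t_i\leq t_{i-1}$. Since
$\I(x_i;y/x_{<i})=1$, Lemma \ref{L:count} applies over $x_{<i}$ with
the roles exchanged. It gives (1) by downward induction on $i$, and
also $b\subset x_{<s}y_{\leq t}$.

By (1), we have $\I(x_{\leq i};y_{\leq t})=it$. The situation is
symmetric in the $x_i$, which are independent. Hence they remain
independent over $y_{\leq t}$. By symmetry again, $b$ is algebraic
over $y_{\leq t}$ and any $s-1$ of them, so $b\subset y_{\leq t}$. The
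rest of (2) follows from $x_{\leq s}\ind_by_{\leq t}$. Clearly
$t\geq1$. If $t=1$, then $\cb(x_1/y_1)\subset b$ has rank at most $s$,
whence (3).
\end{proof}

The next theorem says that, in the absence of a field, the
hypersurfaces through $s$ generic points determine those points, as
long as the hypersurfaces still move.

\begin{theorem}\label{T:hyper}
Let $\I(x;y)=1$ and $x=\cb(y/x)$. Let $x_1,\ldots,x_s$ be a Morley
sequence of $x$ over $y$, with $1\leq s<\U(\cb(x/y))$. If
$x_1\not\subset\cb(y/x_{\leq s})$, then $T$ interprets a strongly
minimal field.
\end{theorem}

\begin{proof}
With the notation of Lemma \ref{L:array}, we have
$2\leq t=\I(x_1;b)<\U(x)$. The $x_i$ might have different types over
$b$. To repair this, apply the lemma once more, with the roles
exchanged, to the Morley sequence $y_1,\ldots,y_t$ over $x_1$. We
obtain $c=\cb(x_1/y_{\leq t})\subset b$, a number $r\geq2$ and a
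Morley sequence $z_1,\ldots,z_r$ of $x_1$ over $y_{\leq t}$. The $y_j$
are independent over $c$, and have the same type over $b$. So both
sequences are Morley sequences over $c$, and they are independent from
each other over $c$. Each is independent over $\emptyset$. Moreover
\[\U(c)=rt,\quad\I(z_i;c)=t,\quad\I(y_j;c)=r,\quad
\I(z_{\leq i};y_{\leq j})=ij.\]
Fact \ref{F:calc}(1) gives
\[\U(c/z_{\leq i}y_{\leq j})=rt-(it+jr-ij)=(r-i)(t-j).\]
Hence, over $z_{\leq r-2}y_{\leq t-2}$, Proposition \ref{P:desargues}
applies to $\ell=c$, $p=z_{r-1}$, $p'=z_r$, $\pi=y_{t-1}$ and
$\pi'=y_t$.
\end{proof}

\begin{cor}\label{C:ends}
If $n\geq2$ and there is an $n$-ample sequence with
$\U(a_0)=\U(a_n)=n+1$, then $T$ interprets a strongly minimal field.
\end{cor}

\begin{proof}
Write $x=a_0$ and $y=a_n$. Descent in both directions forces
$\I(x;y)=1$, $\U(x/a_1)=1$ and $\I(a_1;y)=2$. Applied to the two
canonical bases, it gives $\cb(y/x)=x$ and $\cb(x/y)=y$.

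Let $x'$ be a copy of $x$ over $a_1$. If $y\ind_xx'$, then
$x=\cb(y/x)\subset x'$ and so $x\subset a_1$, which is false. Descent
over $x$ along $a_1,\ldots,a_n$ now gives $\I(x';a_1/x)\geq n$. Thus
$\U(x'/x)=n+1$, that is, $x\ind x'$. Consequently
$2\leq\I(xx';y)\leq\I(a_1;y)=2$. So $x,x'$ is a Morley sequence over
$y$, and $\cb(y/xx')\subset a_1$ does not contain $x$. Apply Theorem
\ref{T:hyper} with $s=2$.
\end{proof}

For long sequences we will need to compare two different families.

\begin{cor}\label{C:two}
Assume that $T$ interprets no strongly minimal field. Let
$y=\cb(x/y)$ and $z=\cb(x/z)$ be independent over $\emptyset$ and over
$x$, with $\I(x;y)=\I(x;z)=1$. Suppose that $\cb(y/x)$ and $\cb(z/x)$
have rank at least $3$, and put $e=\cb(x/yz)$. If $y\not\subset ez$,
then $\U(z)<\U(y)$.
\end{cor}

\begin{proof}
Put $d=\U(y/ez)>0$ and $d'=\U(z/ey)$. Let $y'$ be a copy of $y$ over
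$ez$. Then $x\ind_eyy'z$, and $y'$ has the type of $y$ over $x$. If
$\I(x;yy')=1$, then $y=y'\subset ez$. So $\I(x;yy')=2=\I(x;e)$, and
$e=\cb(x/yy')$.

If $y$ and $y'$ were independent, they would form a Morley sequence
over $x$, and Theorem \ref{T:hyper}, with the roles exchanged, would
give a field. Hence
\[\U(y)>\U(y'/y)=\U(e/y)+\U(y'/ey)\geq\U(z)-d'+d.\]
If $d'>0$, the same argument yields $\U(z)>\U(y)-d+d'$, a
contradiction. So $d'=0$.
\end{proof}

\section{Sections and restrictions}\label{S:sections}

Fix an integer $C\geq1$ and a non-decreasing function $g:\N\to\N$. In
this section, $a_0,\ldots,a_n$ is a flag such that
\[\I(a_0;a_j/a_{j+1})\leq C\quad\text{and}\quad
\U(a_i/a_j)\leq g(i)\cdot j\qquad\text{for }i\leq j\leq n.\]
Write $x=a_0$ and $A_l=a_l\cdots a_n$. We think of $\tp(x/A_l)$ as an
increasing sequence of spaces. Subvarieties of small codimension meet
them transversally:

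\begin{lemma}\label{L:trans}
Let $l\leq m$ and $e\ind_{xA_m}A_0$. If $\I(x;e/A_m)\leq l$, then
$e\ind_{A_m}A_l$ and $\I(x;e/A_l)=\I(x;e/A_m)$.
\end{lemma}

\begin{proof}
We may assume $l<m$. Descent over $A_m$ along $a_0,\ldots,a_l$ gives
$e\ind_{A_m}a_l$. Also $e\ind_{a_lA_m}A_l$. The equality follows by
expanding $\I(xA_l;e/A_m)$ in two ways.
\end{proof}

\begin{definition}
A \emph{section of level $m$} is a tuple $y$ with $y\ind_{xA_m}A_0$
and $1\leq\I(x;y/A_m)\leq C$. For $C\leq l\leq m$, its
\emph{restriction} to level $l$ and the rank thereof are
\[y|l=\cb(x/yA_l)A_l\qquad\text{and}\qquad r_y(l)=\U(y|l\,/A_l).\]
\end{definition}

Let $C\leq l<m$. Since $xA_l\ind_{y|(l+1)}y$, the tuple $y|l$ is also
the restriction of $y|(l+1)$, and is algebraic over it and $a_l$. By
Lemma \ref{L:trans}, these two are independent over $A_{l+1}$. So
$r_y(l)\leq r_y(l+1)$, with strict inequality exactly when
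$y|(l+1)\not\subset y|l$. In this case we say that $y$ \emph{drops at
$l$}.

Let $h_M$ be a copy of $a_M$ over $xA_{M+1}$. It is a section of level
$M+1$. Descent over $A_{M+1}$ along $a_M,\ldots,a_0$, applied to
$\cb(x/a_M)$, shows that
\begin{equation}\label{E:top}
r_{h_M}(M+1)\geq M+1.
\end{equation}
We now bound the number of generic points of a low level which such a
section can contain. The bound comes from ranks over a distant term
of the flag.

\begin{prop}\label{P:bound}
Given $m$, if $n$ is large enough in terms of $C$, $g$ and $m$, there
is some $M$ with $m\leq M<n$ such that, for every $C\leq l\leq M$, a
Morley sequence of $x$ over $h_MA_l$ of length $g(l)+1$ is not
independent over $A_l$.
\end{prop}

\begin{proof}
Put $k=g(m)+1$ and $m'=m+Ck$. For $m\leq j\leq m'$, let
$\nu_j=\U(x'/a_m)$, where $x'$ is a copy of $x$ over $A_j$. Choose
$N_0$ large in terms of $C$, $g$ and $m$, and set $N_{i+1}=(CN_i)^2$.
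Assume $n\geq N_{m'+1}$. For some $N$ among $N_0,\ldots,N_{m'+1}$, no
$\nu_j$ lies in $(\sqrt N,CN]$. Note that $\nu_m\leq Cm\leq\sqrt N$.

We claim that $\nu_{m'}>\sqrt N$. If $j\geq Ck$, a Morley sequence
$x_1,\ldots,x_k$ of $x$ over $A_j$ is also one over $A_{j+1}$. Indeed,
$\I(x_{<i};a_j/A_{j+1})\leq Ck\leq j$. We may assume that $x_i=a_0$
and $x_{<i}\ind_{A_j}A_0$, and then descent along $a_j,\ldots,a_0$
gives $x_{<i}\ind_{A_{j+1}}x_i$. Starting from $j=m'$, we reach $A_N$,
and therefore
\[kN\leq\U(x_{\leq k}/a_N)\leq\U(a_m/a_N)+k\nu_{m'}
\leq(k-1)N+k\nu_{m'}.\]
The claim follows, as $N$ is large.

There is thus some $m\leq M<m'$ with $\nu_M\leq\sqrt N$ and
$\nu_{M+1}>CN$. A copy $x'$ of $x$ over $A_{M+1}$ has
$\U(x'/a_N)\leq CN$, so it depends on $a_N$ over $a_m$. Descent over
$a_m$ along $a_{M+1},\ldots,a_N$ gives
\begin{equation}\label{E:far}
\U(x'/a_ma_N)\geq N-M-1.
\end{equation}

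Suppose now that a Morley sequence $x_1,\ldots,x_s$ of $x$ over
$h_MA_l$, with $s=g(l)+1$, is independent over $A_l$. Fix $i$. Let $h$
be a copy of $h_M$ over $x_{<i}A_l$, and choose $z$ with
$(z,h)\equiv(a_m,a_M)$, independent from everything else over $h$. For
$j<i$, we have $(x_j,h)\equiv(x,a_M)$, so $\U(x_j/z)=\nu_M$. On the
other hand, $h\ind_{A_l}x_i$, and $h\ind_{A_{M+1}}A_l$ by Lemma
\ref{L:trans}. Hence $z\ind_{A_{M+1}}x_i$, and $(x_i,z)$ has the type
of $(x',a_m)$ over $A_{M+1}$. By \eqref{E:far},
\[\U(x_i/x_{<i}a_N)\geq\U(x_i/za_N)-\U(x_{<i}/z)\geq N-M-1-s\sqrt N.\]
Summing over $i$, we obtain
\[s(N-M-1-s\sqrt N)\leq\U(x_{\leq s}/a_N)
\leq\U(a_l/a_N)+s\U(x/a_l)\leq(s-1)N+sCl.\]
As $l,M\leq m'$ and $s\leq g(m')+1$, this fails for large $N_0$.
\end{proof}

\section{Narrow enough for a field}

\begin{theorem}\label{T:field}
For a theory $T$ of finite Morley rank, the following are equivalent:
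\begin{enumerate}
\item $T$ interprets a strongly minimal field.
\item For some (equivalently, every) $n\geq2$, there is an $n$-ample
sequence with $\U(a_0)=\U(a_n)=n+1$.
\item There are a function $g:\N\to\N$ and, for arbitrarily large $n$,
an $n$-ample sequence with $\U(a_0)=n+1$ and
$\U(a_i/a_j)\leq g(i)\cdot j$ for all $i<j\leq n$.
\item For some real $C<2$, there are arbitrarily long flags of width
at most $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark \ref{R:fields}, (1) implies the other conditions. Corollary
\ref{C:ends} gives (2)$\to$(1). In a flag as in (4), every
$\I(a_0;a_j/a_{j+1})$ equals $1$, so (3) holds with $g(i)=2(i+1)$.

Assume (3), and suppose that (1) fails. By Lemma \ref{L:flag}, we may
take the sequences to be flags, after replacing $g(i)$ by
$g(0)+\cdots+g(i)$. By Remark \ref{R:minimal}, we are in the setting
of Section \ref{S:sections} with $C=1$.

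\smallskip
\noindent\emph{Claim. If $h_M$ drops at $L$, where $3\leq L\leq M$,
then $r_{h_L}(l)<r_{h_M}(l)$ for all $3\leq l\leq L$.}
\smallskip

We will apply Corollary \ref{C:two} over $A_l$ to the two
restrictions. First, three copies of $h_M$ over $xA_{M+1}$ are
independent over $A_{M+1}$, by Lemma \ref{L:trans} applied at level
$M$. By the same lemma, they are jointly independent from $A_l$. So
three copies of $h_M|l$ over $xA_l$ are independent over $A_l$, and
$\cb(h_M|l\,/xA_l)$ has rank at least $3$ over $A_l$. The same holds
for $h_L$.

Now work over $A_{L+1}$. Put $y=h_M|(L+1)$ and $z=h_L$, the latter
chosen independent from $yA_0$ over $x$. Then
$(x,y,z)\equiv(x,y,a_L)$. So $y\ind z$ and $\I(x;yz)=2$, and the drop
means that $y\not\subset ez$, where $e=\cb(x/yz)$. Lemma \ref{L:trans}
gives $yz\ind A_l$. Hence $y'=y|l$ and $z'=z|l$ are independent over
$A_l$, as well as over $xA_l$. Since
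$\I(x;y'z'/A_l)=2=\I(x;yz/A_l)$, the tuple $e'=\cb(x/y'z')$ equals
$\cb(x/yzA_l)$, which lies in $eA_l$.

Suppose that $y'\subset e'z'$. Then $y'\subset yA_l\cap ezA_l=wA_l$,
where $w=y\cap ez$. Thus $\I(x;w)=\I(x;w/A_l)=1$, and
$y=\cb(x/y)\subset w\subset ez$, which is false. Corollary \ref{C:two}
now proves the claim.

\smallskip
Define $m_0=3$ and $m_{t+1}=m_t+g(m_t)$, and let $k=g(3)+1$. In a
sufficiently long flag, Proposition \ref{P:bound} and Lemma
\ref{L:count} give some $M\geq m_k$ with $r_{h_M}(l)\leq g(l)$ for
$3\leq l\leq M$. By \eqref{E:top},
\[r_{h_M}(m_{k-1})\leq g(m_{k-1})<M+1\leq r_{h_M}(M+1),\]
so $h_M$ drops at some $L$ with $m_{k-1}\leq L\leq M$. By the claim,
$r_{h_L}(l)\leq g(l)-1$ for $3\leq l\leq L$. Repeat the argument with
$L$ in place of $M$. After $k$ steps, we reach a section whose
restriction to level $3$ has negative rank.
\end{proof}

The examples of \cite{MT19} show that the hypothesis on the ranks
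cannot be omitted from (2).

\section{Narrow enough for a group}

In higher codimension, Lemma \ref{L:count} is no longer available. We
will instead find a section of small rank whose restrictions to
generic hyperplanes behave like subspaces of a vector space. That
suffices for a group, by the following lemma.

\begin{lemma}\label{L:modular}
Let $(B_i)_{i\geq1}$ be proper algebraically closed subsets of a tuple
$E$, such that the rank of $B_J=\bigcap_{i\in J}B_i$ depends only on
the size of the finite set $J$. Suppose that $B_i\ind_{B_i\cap B_j}B_j$
and $(B_i\cap B_j)B_k=E$ for distinct $i,j,k$. Then $T$ interprets an
infinite group.
\end{lemma}

\begin{proof}
Put $B_\emptyset=E$. For $i\in J$, we have
$\cb(B_J/B_k)\subset B_i\cap B_k$. So $B_J$ and $B_k$ are independent
over their intersection. Repeating this argument on the other side
gives
\begin{equation}\label{E:mod}
B_J\ind_{B_{J\cup J'}}B_{J'}\qquad\text{for all }J,J'.
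\end{equation}
Let $d=\U(E/B_i)$. For $i\notin J$, we have
$\U(B_J/B_{J\cup\{i\}})=\U(B_J/B_i)\leq d$, with equality if
$|J|\leq2$. As $E$ has finite rank, there is a first size $k\geq3$ at
which this number is $d-r$ with $r>0$.

For $X\subset\{1,2,3,4\}$, set $y_X=B_{\{1,\ldots,k+1\}\setminus X}$,
and work over $y_\emptyset$. Then $\U(y_X)=|X|d-r$ for non-empty $X$.
By \eqref{E:mod}, the tuples $y_X$ and $y_{X'}$ are independent over
$y_{X\cap X'}$. Comparing ranks, they generate $y_{X\cup X'}$ whenever
$X$ meets $X'$. Also
\[\U(y_X/y_1y_2y_3y_4)=|X|d-r-|X|(d-r)=(|X|-1)r.\]
View the six $y_{ij}$ as the edges of the complete graph on four
vertices, and work over $y_1y_2y_3y_4$. Each edge has rank $r$ and is
algebraic over the other two edges of any triangle containing it.
Three edges which do not form a triangle generate $y_{1234}$, so they
are independent. Fact \ref{F:config}, with $a_i=y_{jk}$ and
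$x_i=y_{i4}$, yields a group of rank $r$.
\end{proof}

Let $C\geq1$ be an integer. A flag of width at most $C$ satisfies the
assumptions of Section \ref{S:sections} with $g(i)=C(i+1)$, and we
keep the notation introduced there.

\begin{prop}\label{P:drop}
There is an integer $K$, depending only on $C$, with the following
property. Given $l_0\geq C$, every sufficiently long flag of width at
most $C$ has a section $y$ which drops at some $L\geq l_0$ and
satisfies $r_y(L+1)\leq KL$.
\end{prop}

\begin{proof}
Choose $R$ such that every colouring of the pairs from
$\{0,\ldots,R\}$ with $C$ colours has a homogeneous set of size $5$.
Put $l_i=(4C^3)^il_0$. Take $M\geq l_R$ as in Proposition
\ref{P:bound}, and let $h=h_M$. We make two observations for
$C\leq l\leq M$.

\emph{(i) Some $y\subset hA_l$ with $\U(y/A_l)\leq3C^2l$ depends on
$x$ over $A_l$.} Work over $A_l$, and take a Morley sequence $(x_i)$
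of $x$ over $h$. The numbers $\I(x_{s+1};x_{\leq s})$ are
non-decreasing, bounded by $C$, and positive for $s\geq g(l)$. So two
consecutive ones agree: for some $g(l)\leq s\leq g(l)+C$, we have
$x_{s+2}\ind_{x_{\leq s}}x_{s+1}$. By indiscernibility,
$y=\cb(x_{s+2}/x_{\leq s+1})$ is algebraic over any $s$ of
$x_1,\ldots,x_{s+1}$. These are independent over $h$, so $y\subset h$.
Hence $\U(y)\leq\I(x_{\leq s};h)\leq Cs\leq3C^2l$. Finally, $y$
depends on $x_{s+2}$, and thus on $x$.

\emph{(ii) If $y\subset hA_l$ depends on $x$ over $A_l$, then
$\U(y/A_l)\geq t=\lfloor l/C\rfloor$.} We may assume that $h=b_M$,
where $b_0,\ldots,b_M$ is a copy of $a_0,\ldots,a_M$ over $xA_{M+1}$.
The tuple $e=b_{M+1-t}\cdots b_M$ has $\I(x;e/A_{M+1})\leq Ct\leq l$.
By Lemma \ref{L:trans}, the sequence $b_M,\ldots,b_{M+1-t}$ is a chain
over $A_l$. Since $x\ind_{b_{M+1-t}A_l}h$, the tuple $y$ depends on
its last term. Descent gives (ii).

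For $i<j$, let $\theta(i,j)$ be the maximum of $\I(x;y/A_{l_i})$, as
$y$ ranges over the tuples in $hA_{l_i}$ of rank at most $3C^2l_j$
over $A_{l_i}$. By (i), it lies in $\{1,\ldots,C\}$. Take a homogeneous
set of colour $\theta$, and let $k_1<\cdots<k_5$ be the corresponding
levels $l_i$. Choose $y$ attaining the maximum for the pair of levels
$(k_3,k_4)$, and $y'$ for the pair $(k_1,k_2)$. Note that $y$ is a
section of level $k_3$.

Over $A_{k_1}$, we have $\I(x;y)=\I(x;y')=\theta$, by Lemma
\ref{L:trans}, and $\U(yy')\leq3C^2k_5$. Homogeneity forces
$\I(x;yy')=\theta$. So $\cb(x/y)=\cb(x/y')$ over $A_{k_1}$. Together
with (ii), this gives
\[r_y(k_1)\leq3C^2k_2<\lfloor k_3/C\rfloor\leq r_y(k_3)\leq3C^2k_4.\]
Thus $y$ drops at some $k_1\leq L<k_3$, and $K=3C^2(4C^3)^R$ will do.
\end{proof}

\begin{theorem}\label{T:group}
If a theory of finite Morley rank has arbitrarily long flags of
bounded width, then it interprets an infinite group.
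\end{theorem}

\begin{proof}
Let the integer $C$ bound the width, and take $K$ from Proposition
\ref{P:drop}. Put $c=C(C+1)$, $K'=4cK$ and $D=8K'^2$. Choose a section
dropping at $L$ as in that proposition, with $L$ large compared with
these constants. Work over $A_{L+1}$, and let $y$ denote the
restriction of the section to level $L+1$. Thus $y=\cb(x/y)$ and
$\U(y)\leq KL$.

Put $\ell=a_C$ and $u=a_L$. Then $\I(\ell;u)\leq c$, and $\ell\ind y$
by Lemma \ref{L:trans}. Let $\lambda=\cb(x/y\ell)\ell$. For a tuple
$S$ with $S\ind_\ell y$, we have $S\ell\ind y$, and we define
\[G(S)=\cb(\lambda/yS)S.\]
One may picture $y$ as a function, $\lambda$ as its value at $\ell$,
and $G(S)$ as its restriction to $S$. The following hold:
\begin{itemize}
\item[(a)] $\lambda\subset G(S)\ell$, because
$\lambda\ind_{G(S)}y$ and $\ell\subset\lambda\subset y\ell$.
\item[(b)] If $S\subset S'$, then $G(S')\subset G(S)S'$. This follows
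from (a) and $\ell\ind_{S'}y$.
\item[(c)] $G(\emptyset)=y$, because $x\ind_\lambda y$.
\item[(d)] $y\not\subset G(u)$. Indeed, $F=y|L$ satisfies
$x\ell\ind_Fy$. So $\cb(x/y\ell)=\cb(x/y\ell u)$ lies in $F\ell$,
whence $G(u)\subset F$. But $y$ drops at $L$.
\end{itemize}

Let $u_1,u_2,\ldots$ be successive copies of $u$ over $\ell$, and put
$S_j=u_{\leq j}$ and $Q=\lfloor L/(3c)\rfloor$. For $j\leq Q+2$, we
have $\I(\ell;S_j)\leq jc\leq L/2-C$. By descent,
\begin{equation}\label{E:upper}
S_j\ind a_{\lceil L/2\rceil}\cdots a_L.
\end{equation}
In particular, $y,u_1,\ldots,u_{Q+3}$ are independent. By (b), the
numbers $d_j=\U(G(S_j)/G(S_{j+1}))$ satisfy
$\sum_{j<Q}d_j\leq\U(y)\leq K'Q$.

\smallskip
\noindent\emph{Claim 1. For $j<Q$, we have $d_j\geq1$.}
\smallskip

Otherwise $G(S)\subset G(v)S$ by (b), where $S=S_j$ and $v=u_{j+1}$.
Take a Morley sequence $(S^i,G^i,\ell^i,\lambda^i)_i$ of
$(S,G(S),\ell,\lambda)$ over $y$, independent from $v$ over $y$. As
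$G(S)\ind_yG(v)$, stationarity gives $G^i\subset G(v)S^i$. So
$\lambda^i\subset G(v)S^i\ell^i$ by (a). By (c), $y$ is algebraic over
the $\lambda^i$. However, $(S^i\ell^i)_i$ is independent from $yv$.
Hence $y\subset G(v)$, contradicting (d).

\smallskip
\noindent\emph{Claim 2. Let $j<Q$, $S=S_j$ and $v=u_{j+3}$. Let $S'$
be either $u_{j+1}$ or $u_{j+1}u_{j+2}$, and $Z=G(SS')$. If
$\U(G(S)/Z)\leq D$, then $G(S)\subset Z\,G(Sv)$.}
\smallskip

Take successive copies $(\ell_i,\lambda_i)_{i\leq D}$ of
$(\ell,\lambda)$ over $ySv$. The $\ell_i$ are independent over $Sv$,
and jointly independent from $yS'$ over $Sv$. We show that they are
independent over $S$. Note that $\I(\ell_{<i};v/S)\leq Dc\leq L/2-1$.
Since $(\ell_i,v)$ has the type of $(a_C,a_L)$ over $S$, we can extend
it to a conjugate $b_C,\ldots,b_L$ of $a_C,\ldots,a_L$ over $S$,
independent from $\ell_{<i}$ over $Sv$. By \eqref{E:upper}, the
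sequence $b_L,\ldots,b_{\lceil L/2\rceil}$ is a chain over $S$.
Descent shows that $\ell_{<i}$ is independent over $S$ from
$b_{\lceil L/2\rceil}$, and therefore from $b_C=\ell_i$.

As $v\ind_SyS'$, it follows that the $(\ell_i,\lambda_i)$ begin an
infinite Morley sequence of $(\ell,\lambda)$ over $yS$, independent
from $S'$ over $yS$. The sequence $\bar\ell$ of all the $\ell_i$ is
independent from $yS'$ over $S$. The ranks
$\U(\lambda_i/Z\bar\ell\lambda_{<i})$ are non-increasing, and their
sum is at most $D$ by (a). So they vanish for $i>D$. Since $G(S)$ is
algebraic over $S$ and the $\lambda_i$, we get
\[G(S)\subset Z\lambda_{\leq D}\bar\ell.\]
The $\ell_i$ with $i>D$ can be removed by independence. By (a) applied
to $Sv$, this gives $G(S)\subset Z\,G(Sv)\,\ell_{\leq D}$. Finally
$\ell_{\leq D}\ind_{SS'v}y$, which proves the claim.

\smallskip
Split $0,\ldots,Q-1$ into blocks of $4K'$ consecutive indices,
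discarding a remainder. On one of the blocks, the $d_j$ sum to at most
$8K'^2=D$. A strictly increasing sequence of $4K'$ positive integers
has a larger sum. So there is some $j$ with
\[d_{j+1}\leq d_j\qquad\text{and}\qquad d_j+d_{j+1}\leq D.\]
Put $S=S_j$. The three pairs $(u_{j+i},G(Su_{j+i}))$, for $i=1,2,3$,
begin a Morley sequence $(v_i,B_i)_{i\geq1}$ over $yS$. Add $S$ and
all the $v_i$ to the base. They are jointly independent from $y$. Now
the $B_i$ are subsets of $E=G(S)$ with $\U(E/B_i)=d_j\geq1$, and the
ranks of their intersections are invariant under permutations of the
indices.

By Claim 2, we have $B_1B_3=E$, so $B_1B_2=E$ as well. Hence
\[\I(B_1;B_2)=\U(E)-2d_j\leq\U(E)-d_j-d_{j+1}=\U(G(S_{j+2})).\]
But $G(S_{j+2})\subset B_1\cap B_2$ by (b). Therefore $B_1$ and $B_2$
are independent over $G(S_{j+2})=B_1\cap B_2$. Claim 2 also gives
$(B_1\cap B_2)B_3=E$. Lemma \ref{L:modular} provides the group.
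\end{proof}

Consequently, in a theory of finite Morley rank without infinite
groups, either the lengths of the flags are bounded, or their width
tends to infinity with their length.

\begin{thebibliography}{99}

\bibitem{BMPZ14} A. Baudisch, A. Martin-Pizarro, M. Ziegler,
\emph{Ample hierarchy}, Fund. Math. 224 (2014), 97--153;
arXiv:1210.2552.

\bibitem{BP00} A. Baudisch, A. Pillay, \emph{A free pseudospace},
J. Symbolic Logic 65 (2000), 443--460.

\bibitem{CMP} E. Casanovas, A. Martin-Pizarro, D. Palac\'in,
\emph{Ample pairs}, arXiv:1709.01021.

\bibitem{CH} B. Castle, A. Hasson, \emph{Very ampleness in strongly
minimal sets}, arXiv:2212.03774.

\bibitem{Ev03} D. M. Evans, \emph{Ample dividing}, J. Symbolic Logic
68 (2003), 1385--1402.

\bibitem{EH91} D. M. Evans, E. Hrushovski, \emph{Projective planes in
algebraically closed fields}, Proc. London Math. Soc. 62 (1991),
1--24.

\bibitem{Hr93} E. Hrushovski, \emph{A new strongly minimal set},
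Ann. Pure Appl. Logic 62 (1993), 147--166.

\bibitem{HZ96} E. Hrushovski, B. Zilber, \emph{Zariski geometries},
J. Amer. Math. Soc. 9 (1996), 1--56.

\bibitem{IM75} A. W. Ingleton, R. A. Main, \emph{Non-algebraic
matroids exist}, Bull. London Math. Soc. 7 (1975), 144--146.

\bibitem{KTV99} L. Kramer, K. Tent, H. Van Maldeghem, \emph{Simple
groups of finite Morley rank and Tits buildings}, Israel J. Math. 109
(1999), 189--224.

\bibitem{MT19} I. M\"uller, K. Tent, \emph{Building-like geometries of
finite Morley rank}, J. Eur. Math. Soc. 21 (2019), 3739--3757;
arXiv:1606.06030.

\bibitem{Pi96} A. Pillay, \emph{Geometric Stability Theory}, Oxford
Logic Guides 32, Oxford University Press, 1996.

\bibitem{Pi00} A. Pillay, \emph{A note on CM-triviality and the
geometry of forking}, J. Symbolic Logic 65 (2000), 474--480.

\bibitem{Po01} B. Poizat, \emph{Stable Groups}, Mathematical Surveys
and Monographs 87, American Mathematical Society, 2001.

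\bibitem{Te14} K. Tent, \emph{The free pseudospace is $n$-ample, but
not $(n+1)$-ample}, J. Symbolic Logic 79 (2014), 410--428.

\end{thebibliography}

\end{document}
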